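\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}

\title{Steiner DAG Covers for Structured Graphs:\\ A Short Proof by Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(t,g,\mu)$-DAG cover of a weighted digraph consists of $g$ DAGs, with at most
$\mu$ new edges in total, that never shorten a distance and together preserve
every distance up to a factor $t$. Bhore, Chang, Conroy, Filtser, Oh, Wein, and
Zheng proved that, if Steiner points are allowed, digraphs of treewidth $\tw$
have $(1,2,O(n\cdot\tw\cdot\log n))$-DAG covers of pathwidth
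$O(\tw\cdot\log n)$, and planar digraphs of aspect ratio $\Phi$ have
$(1+\eps,2,O(n\eps^{-1}\log^2 n\log\Phi))$-DAG covers.

We give a simpler proof of both results, with the same bounds. We split the
vertices in two, place Steiner points between the parts to serve the pairs that
cross, and recurse. This one step replaces both the vertex gadget and the
centroid hierarchies of the original proof. That proof also quotes Thorup's path
cover for planar digraphs, whereas ours quotes only the classical separator
lemmas for undirected graphs.
\end{abstract}

\section{Introduction}

A tree cover approximates an undirected metric by a few trees, so that each
distance is nearly correct in one of them. A constant number of trees gives
stretch $1+\eps$ for Euclidean spaces of fixed dimension~\cite{ADMSS95} and for
planar graphs~\cite{CCLMST23}. Assadi, Hoppenworth, and Wein~\cite{AHW25}
proposed a directed counterpart, in which directed acyclic graphs (DAGs) take the
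place of trees. For general digraphs with $m$ edges and polynomially bounded
weights, Filtser~\cite{Fil26} obtained stretch $\tilde O(\log n)$ using
$O(\log n)$ DAGs and $\tilde O(m)$ new edges.

\subsection{Our Setting: Two DAGs with Steiner Points}

Bhore et al.~\cite{BCC26} allowed the DAGs to have new vertices, called Steiner
points. Their main result is that two sparse DAGs then suffice for digraphs of
bounded treewidth and for planar digraphs.

Their proof fixes an order of the vertices. For each hub $x$, a gadget weaves a
chain of Steiner points through this order and records the routes via $x$ from
earlier to later vertices. Since the gadget handles one hub at a time, all routes
must first be made to pass through hubs. In the planar case this is done by
quoting Thorup's path cover~\cite{Tho04} and then building a centroid hierarchy
on each of its paths. In the treewidth case a further induction, for a specially
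chosen order, bounds the pathwidth.

The weaving is needed because sources and targets are interleaved in the order.
If all sources came before all targets, we could put \emph{any} DAG between them,
for instance a copy of a whole separator path. Recursive splitting reduces the
problem to this case.

\subsection{Our Results}

We use the definition of~\cite{BCC26}.

\begin{definition}[Steiner DAG cover]
Let $G=(V,E,w)$ be a weighted digraph. Weighted DAGs $D_1,\dots,D_g$ whose vertex
sets contain $V$ form a \emph{$(t,g,\mu)$-Steiner DAG cover} of $G$ if they have
at most $\mu$ edges outside $E$ in total, and
\[
 d_G(u,v)\le \min_i d_{D_i}(u,v)\le t\cdot d_G(u,v)\qquad\text{for all }u,v\in V .
\]
The first inequality is called \emph{domination}, and $t$ is the \emph{stretch}.
\end{definition}

We reprove the two Steiner cover theorems of~\cite{BCC26}, which are listed in
Table~\ref{tab}. Both follow from Lemma~\ref{lem:split}, which assembles a cover
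from \emph{bridges}: DAGs that lead from one set of vertices to another.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|lcclll|}
\hline
Family & Stretch & DAGs & New edges & In \cite{BCC26} & Here\\ \hline
Treewidth $\tw$ & $1$ & $2$ & $O(n\cdot\tw\cdot\log n)$
  & Theorem 3 & Theorem~\ref{thm:tw}\\
Planar & $1+\eps$ & $2$ & $O(n\eps^{-1}\log^2 n\log\Phi)$
  & Theorem 4 & Theorem~\ref{thm:planar}\\ \hline
\end{tabular}
\caption{The covers constructed here. In the first row, both DAGs have pathwidth
$O(\tw\cdot\log n)$.}
\label{tab}
\end{table}

\paragraph*{Treewidth.}
A bridge is a single copy of a separator. The path decomposition can be read off
from the construction.

\paragraph*{Planar.}
A bridge consists of copies of separator dipaths, so there is no need to turn
dipaths into hubs. If one quotes Thorup's path cover, as \cite{BCC26} does, then
nothing remains but to copy its dipaths, restricted to the portals in use, and to
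apply Lemma~\ref{lem:split}. We instead prove the two things we need from
Thorup's method (Lemmas~\ref{lem:sep} and~\ref{lem:portal}).

\subsection{Related Work}

\paragraph*{Planar digraphs.}
The ideas behind Lemmas~\ref{lem:sep} and~\ref{lem:portal}, namely distance
scales, alternating layers, separators made of dipaths, and portals, are due to
Thorup~\cite{Tho04}. Our account is short because we need no algorithm. We recurse
on vertex subsets of a fixed graph, contract nothing, and measure all distances
in $G$. An, Kadria, Mulzer, and Roditty~\cite{AKMR26} also use a version of
Thorup's separators that keeps $G$ fixed, in order to approximate the diameter.

\paragraph*{Splitting and copying.}
Serving the pairs that cross the middle of an order and recursing on both sides
is a classical device~\cite{Ben80,AS87}. It is used for transitive-closure
spanners~\cite{BGJRW08,BBGRWY10}, and the centroid hierarchy of~\cite{BCC26}
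applies it along each separator path. We apply it to the topological order of the
cover itself. Two DAGs with opposite orders already appear
in~\cite{AHW25,BCC26}. The DAG projections of Haeupler, Jiang, and
Saranurak~\cite{HJS26} are also built from copies of vertices. There a distance
may be realized between any copies of its endpoints, while a cover must realize
it between the original vertices.

\section{Preliminaries}

Throughout, $G=(V,E,w)$ is a digraph with $n$ vertices, at least one edge, and
positive weights, scaled so that the least weight is $1$. We write $d=d_G$, with
$d(u,v)=\infty$ if $u$ cannot reach $v$. After the scaling, the \emph{aspect
ratio} $\Phi$ is the largest finite distance. A \emph{dipath} is a directed path,
possibly a single vertex, and its \emph{length} is its total weight. Paths,
components, planarity, treewidth and pathwidth refer to the underlying undirected
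graph. A \emph{path decomposition} is a sequence of vertex sets, called bags, such
that each edge lies in some bag and each vertex lies in a nonempty interval of
bags. The \emph{pathwidth} is the least possible size of the largest bag, minus
one.

\paragraph*{Copies.}
Every Steiner point we create is a new copy of a vertex of $G$. An edge from $x$
or a copy of $x$ to $y$ or a copy of $y$ always has weight $d(x,y)$, and is left
out if this is infinite. Domination is therefore automatic, by the triangle
inequality. As in~\cite{BCC26}, the DAGs may have edges of weight $0$. Isolated
Steiner points can be discarded, so it is enough to count edges.

\paragraph*{Splits.}
A \emph{split} of a set $S$ with $|S|\ge2$ is a partition of $S$ into two parts,
each of size at most $\frac23|S|$. To split a set $K$ \emph{recursively} is to
split $K$, then its parts, and so on down to singletons. Any two elements of $K$
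are parted by one of these splits, and each element lies in at most
$\log_{3/2}|K|$ of the sets that get split.

\paragraph*{Separators.}
The following classical fact is our only external input. Part (a) follows from
\cite[Lemma~7.19]{CFK15}. Part (b) is the fundamental cycle separator of Lipton
and Tarjan \cite[Lemma~2 and its proof]{LT79}, applied to the component with the
most vertices of $S$. A \emph{root path} in a rooted tree is the path from some
vertex to the root.

\begin{fact}\label{fact}
Let $F$ be an undirected graph and let $S\subseteq V(F)$. Call $B\subseteq V(F)$
\emph{balanced} if each component of $F-B$ has at most $\frac23|S|$ vertices
of $S$.
\begin{enumerate}
\item[(a)] If $F$ has treewidth $\tw$, some set of at most $\tw+1$ vertices is
balanced.
\item[(b)] If $F$ is planar and a rooted spanning tree is given in each
component, then the union of some two root paths is balanced.
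\end{enumerate}
\end{fact}

If $|S|\ge2$, a balanced set $B$ \emph{separates} some split of $S$, meaning that
every path between the two parts meets $B$, possibly at an endpoint. To see this,
group the vertices of $S$ by their component in $F-B$, with each vertex of
$S\cap B$ in a group of its own. Form one part by taking groups, largest first,
until it has at least $\frac13|S|$ vertices. Either one group was enough or all
groups are smaller than $\frac13|S|$. In both cases the part has at most
$\frac23|S|$ vertices.

\section{Steiner DAG Covers for Bounded Treewidth}

\begin{theorem}[{\cite[Theorem 3]{BCC26}}]\label{thm:tw}
If $G$ has treewidth $\tw$, then it has a
$(1,2,O(n\cdot\tw\cdot\log n))$-Steiner DAG cover in which both DAGs have
pathwidth $O(\tw\cdot\log n)$.
\end{theorem}

We begin with a lemma that holds for all digraphs. For disjoint
$L,R\subseteq V$, a \emph{bridge from $L$ to $R$} is a DAG $H$, on $L\cup R$ and
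some Steiner points of its own, in which no edge ends in $L$ and no edge starts
in $R$. It has \emph{stretch $t$} if $d_H(u,v)\le t\cdot d(u,v)$ for all $u\in L$
and $v\in R$.

\begin{lemma}[Splitting]\label{lem:split}
Split $V$ recursively. Suppose that each split $(L,R)$ has a bridge from $L$ to
$R$ and a bridge from $R$ to $L$, each with stretch $t$ and at most
$c\,|L\cup R|$ edges. Then the union $D_1$ of the former bridges and the union
$D_2$ of the latter form a $(t,2,O(cn\log n))$-Steiner DAG cover.
\end{lemma}

\begin{proof}
A topological order of $D_1$ is given recursively, starting from the singletons,
by
\[
 \mathrm{order}(L\cup R)\;=\;\mathrm{order}(L),\ \
 \text{the Steiner points of the bridge in topological order},\ \
 \mathrm{order}(R).
\]
For $D_2$, exchange $L$ and $R$. Any two vertices are parted by some split, whose
two bridges serve them in both directions. Finally, each vertex lies in
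$O(\log n)$ of the sets that get split, and pays for at most $2c$ edges in each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Split $V$ recursively by Fact~\ref{fact}(a), always applied to the whole graph.
The split $(L,R)$ of each set $S$ is then separated by a set $B_S$ of at most
$\tw+1$ vertices. For the bridge from $L$ to $R$, take a copy $\hat B_S$ of $B_S$,
with all edges from $L$ to $\hat B_S$ and from $\hat B_S$ to $R$. It has at most
$(\tw+1)|S|$ edges. It has stretch $1$, since every shortest dipath from a vertex
of $L$ to a vertex of $R$ meets $B_S$. The bridge from $R$ to $L$ is built in the
same way, and Lemma~\ref{lem:split} gives the cover.

For the pathwidth of either DAG, list the bags
$X_v=\{v\}\cup\bigcup_{S\ni v}\hat B_S$, for $v\in V$, in the topological order
above. Every edge joins some $v\in S$ to $\hat B_S$, so it lies in $X_v$. A vertex
$v\in V$ lies in one bag. A vertex of $\hat B_S$ lies in the bags indexed by $S$,
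which are consecutive. Each bag has size $O(\tw\cdot\log n)$.
\end{proof}

\section{Planar Digraphs}

\begin{theorem}[{\cite[Theorem 4]{BCC26}}]\label{thm:planar}
If $G$ is planar and $\eps\in(0,1)$, then $G$ has a
$(1+\eps,2,O(n\eps^{-1}\log^2 n\log\Phi))$-Steiner DAG cover.
\end{theorem}

The separators now consist of short dipaths. Fix a scale $\alpha>0$. A dipath is
\emph{short} if its length is at most $\alpha$. A vertex $u$ is \emph{near} a
dipath $P$ if $\min\{d(u,z),d(z,u)\}\le\alpha$ for some $z\in P$.

\paragraph*{Dipath separators.}
We apply Fact~\ref{fact}(b) to the alternating spanning tree of
Thorup~\cite{Tho04}.

\begin{lemma}\label{lem:sep}
If $G$ is planar, then every $S\subseteq V$ with $|S|\ge2$ has a split and a
family $\cP_S$ of short dipaths such that
\begin{enumerate}
\item[(i)] every short dipath from one part to the other meets a member of
$\cP_S$, and
\item[(ii)] every vertex is near at most $10$ members of $\cP_S$.
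\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be $G$ without its edges of weight more than $\alpha$. It contains all
short dipaths. Let $U_0$ consist of one root from each component of $F$, and put
\[
 U_i=\begin{cases}
 \{v: d(U_{i-1},v)\le\alpha\} & \text{for odd } i,\\
 \{v: d(v,U_{i-1})\le\alpha\} & \text{for even } i\ge2 .
 \end{cases}
\]
These sets are nested. The \emph{level} $\ell(v)$ is the least $i$ with
$v\in U_i$. Any two consecutive steps use both directions, so if one end of a
short dipath lies in $U_i$, the other lies in $U_{i+2}$. Hence every vertex has a
level, and
\begin{equation}\label{eq:level}
 d(u,v)\le\alpha\quad\Longrightarrow\quad|\ell(u)-\ell(v)|\le2 .
\end{equation}

Let the parent of a vertex $v$ of level $i\ge1$ be its neighbor on a shortest
dipath from $U_{i-1}$ to $v$ (for odd $i$) or from $v$ to $U_{i-1}$ (for even
$i$). Following parents from $v$ until we reach $U_{i-1}$ traces such a shortest
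dipath, which is short and stays in $U_i$. So the parents define a rooted spanning
tree in each component of $F$, and on any root path the vertices of any one level
form a short dipath.

By Fact~\ref{fact}(b), two root paths separate a split of $S$ in $F$. Cut them
into their levels to obtain $\cP_S$. This gives (i). By~\eqref{eq:level}, a vertex
is near at most five pieces of each root path, which gives (ii).
\end{proof}

\paragraph*{A bridge through one dipath.}
A dipath is already acyclic, so we simply copy it.

\begin{lemma}\label{lem:portal}
Let $P$ be a short dipath and let $L,R\subseteq V$ be disjoint. There is a bridge
$H$ from $L$ to $R$, with $O(\eps^{-1})$ edges per vertex of $L\cup R$ near $P$,
such that
\[
 d_H(u,v)\le d(u,z)+d(z,v)+2\eps\alpha
\]
for all $u\in L$, $v\in R$ and $z\in P$ with $d(u,z)\le\alpha$ and
$d(z,v)\le\alpha$.
\end{lemma}

\begin{proof}
Let $p(z)\in[0,\alpha]$ be the length of $P$ up to $z$. For $u\in L$, group the
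vertices $z\in P$ with $d(u,z)\le\alpha$ by the value of $d(u,z)-p(z)$, rounded
down to a multiple of $\eps\alpha$. The \emph{first} vertex of each group along
$P$ is a \emph{portal} of $u$. For $v\in R$, group the vertices $z\in P$ with
$d(z,v)\le\alpha$ by the rounded value of $d(z,v)+p(z)$, and take the \emph{last}
vertex of each group as a portal of $v$. Before rounding, all these values lie in
$[-\alpha,2\alpha]$. So each vertex has $O(\eps^{-1})$ portals, and it has none
unless it is near $P$.

Make one copy of each vertex of $P$ that is a portal, and link these copies into a
dipath in the order of $P$. Add an edge from each $u\in L$ to the copy of each of
its portals, and to each $v\in R$ from the copy of each of its portals. This is a
bridge $H$ of the stated size. Given $u,v,z$, let $a$ and $b$ be the portals of
$u$ and $v$ in the groups that contain $z$. Then $p(a)\le p(z)\le p(b)$, so
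\begin{align*}
 d_H(u,v)&\le \bigl(d(u,a)-p(a)\bigr)+\bigl(p(b)+d(b,v)\bigr)\\
 &\le \bigl(d(u,z)-p(z)+\eps\alpha\bigr)+\bigl(p(z)+d(z,v)+\eps\alpha\bigr).
 \qedhere
\end{align*}
\end{proof}

\paragraph*{Constructing the cover.}
In the planar case every split of the vertices will do.

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
If $\Phi<2$, every shortest dipath has at most one edge, so the forward and the
backward edges of $G$ under any vertex order form a cover with no new edges.
Assume $\Phi\ge2$.

Let $L,R\subseteq V$ be disjoint. For each scale
$\alpha=1,2,4,\dots,2^{\lceil\log_2\Phi\rceil}$, split $L\cup R$ recursively by
Lemma~\ref{lem:sep}. For each set $S$ that gets split and each $P\in\cP_S$, take
the bridge of Lemma~\ref{lem:portal} from $L\cap S$ to $R\cap S$. These bridges
share no Steiner points, so their union $H$ is a bridge from $L$ to $R$. At each
of $O(\log\Phi)$ scales, a vertex lies in $O(\log n)$ sets $S$, and by (ii) it
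pays for $O(\eps^{-1})$ edges in each. Thus $H$ has at most $c\,|L\cup R|$ edges,
where $c=O(\eps^{-1}\log n\log\Phi)$.

Suppose that $u\in L$ reaches $v\in R$, and take the scale with
$d(u,v)\le\alpha<2d(u,v)$. At this scale, the split of some set $S$ parts $u$ from
$v$. By (i), a shortest dipath from $u$ to $v$ meets some $P\in\cP_S$ in a vertex
$z$. By Lemma~\ref{lem:portal},
\[
 d_H(u,v)\le d(u,v)+2\eps\alpha\le(1+4\eps)\,d(u,v).
\]
Now replace $\eps$ by $\eps/4$, split $V$ recursively in any way, and apply
Lemma~\ref{lem:split}.
\end{proof}

\section{Discussion and Open Problems}

\begin{enumerate}
\item \textbf{Terminals.}
The recursion can start from any set $K\subseteq V$ in place of $V$. The same
proofs then give two DAGs that serve all pairs in $K$, with $n$ replaced by $|K|$
in every bound.

\item \textbf{The choice of order.}
Our planar cover can follow any prescribed order of $V$, by splitting that order
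into intervals. Our treewidth cover takes its order from the separators. The
gadget of~\cite{BCC26} achieves the same number of edges for every order, though
its pathwidth bound also uses a special one.

\item \textbf{Aspect ratio and exact distances.}
Bhore et al.\ ask whether the planar bound can be made independent of $\Phi$, and
whether two DAGs with $n^{1+o(1)}$ edges can preserve planar distances exactly. We
do not resolve either question. By Lemma~\ref{lem:split}, it would be enough to
find suitable bridges for a single recursive splitting of $V$, which one is free
to choose.
\end{enumerate}

\end{document}
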